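\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Local Quasiequivalence of States on General Spacetime Manifolds:
Exact Criterion and Optimal Adiabatic Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which two-point functions force a state of the Klein-Gordon
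field on a globally hyperbolic spacetime to be locally quasiequivalent to
the Hadamard states. The condition is that the $H^{1/2}$-wavefront set of
the Hilbert space valued distribution $\Phi(\cdot)\Omega$ lie in the
forward light cone. It is sufficient for arbitrary states and necessary
for quasifree ones. In four dimensions it follows that every adiabatic
state of order $N>1$, quasifree or not, is locally quasiequivalent to the
Hadamard states. For pure quasifree states on a compact Cauchy surface
$N>-1/2$ suffices. The bounds of Junker and Schrohe were $5/2$ and $3/2$.
We also prove local primarity and Haag duality for quasifree states of
order $N>-1/2$, and construct counterexamples at each of these critical
orders.
\end{abstract}
\tableofcontents

\section{Introduction}

A quantum field on a curved spacetime has many more states than can be
physically meaningful, and in general no symmetry is available to select
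among them. Haag, Narnhofer \& Stein \cite{HNS} proposed that the
admissible states should all generate the same local factor
representations, up to quasiequivalence. For the Klein-Gordon field this
was verified by L\"uders \& Roberts \cite{LR} for adiabatic vacua on
Robertson-Walker spaces, and by Verch \cite{V94,V97} for quasifree
Hadamard states on all globally hyperbolic spacetimes. Radzikowski
\cite{Rad} showed that the Hadamard condition is a condition on the
wavefront set of the two-point function. One may therefore ask how much of
it is needed.

Junker \& Schrohe \cite{JS} addressed this question by introducing
adiabatic states of order $N$, for which the wavefront set condition is
imposed only below the Sobolev order $N+3/2$. For quasifree states in four
dimensions they obtained local quasiequivalence and local definiteness if
$N>5/2$. For $N>3/2$ they obtained local primarity, Haag duality, and the
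unitary equivalence of pure states on a compact Cauchy surface. They
pointed to a counterexample of order $-1$ from \cite{Jun} and left the
range in between open. Adiabatic states have since been used for energy
inequalities \cite{FS} and on non-smooth spacetimes \cite{SS}, but to our
knowledge these bounds have not been improved. The quasiequivalence
theorems just mentioned all concern quasifree states. For other states
with a Hadamard two-point function the higher truncated $n$-point
functions are known to be smooth \cite{HR,San}; we know of no proof that
such states are locally normal on a general spacetime.

The aim of this paper is to find the exact condition, and to deduce the
optimal orders from it. After fixing notation in Section \ref{s2}, we
define locally finite two-point functions in Section \ref{s3} by
\[
WF^{1/2}(\Phi(\cdot)\Omega)\subset N_+ ,
\]
where $N_+$ is the forward light cone. This is a finite order version of
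the form of the Hadamard condition found by Strohmaier, Verch \&
Wollenberg \cite{SVW}. In Section \ref{s41} we prove primarity and Haag
duality for $N>-1/2$ (Theorem \ref{primary}). Section \ref{s42} contains
the main result, Theorem \ref{main}: in any dimension, a two-point
function is locally finite if and only if every state having it is locally
quasiequivalent to the Hadamard states, and if and only if the quasifree
state having it is. In Section \ref{s43} we obtain, in four dimensions,
the orders $N>1$ for arbitrary states and $N>-1/2$ for pure quasifree
states on a compact Cauchy surface (Theorem \ref{orders}). In Section
\ref{s5} we show that the statements fail at $N=1$ and $N=-1/2$
respectively, on every spacetime to which they apply, and that purity
gives no gain on a non-compact Cauchy surface (Theorem \ref{sharp}).
Section \ref{s6} interprets the results. Two appendices collect the
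analytic facts that we use.

The idea of deriving local normality from a bound on a local particle
number goes back to Glimm \& Jaffe \cite{GJ} in flat spacetime, see also
\cite{Bra}. Our implementation is Lemma \ref{extension}, which extends the
restriction of a state to a bounded region to a state with finitely many
particles. It combines a quasifree completely positive map in the sense of
\cite{DVV} with a quadratic partition of unity, as used for gluing
two-point functions in \cite{GW}.

\section{The Klein-Gordon field in globally hyperbolic spacetimes}
\label{s2}

Let $(M,g)$ be a connected, oriented, globally hyperbolic spacetime of
dimension $d+1\ge2$ and signature $(+-\dots-)$. Let $\Sigma$ be a smooth
spacelike Cauchy surface, and $P=\Box_g+V$ with $V$ smooth and real. The
setting of \cite{JS} is $d=3$, $V=m^2>0$. We write $E$ for the retarded
minus the advanced fundamental solution, and
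$\rho v=(v|_\Sigma,\partial_nv|_\Sigma)$ for the Cauchy data of $v$. The
phase space is $\Gamma=C_0^\infty(\Sigma,\R)^2$ with
\[
\sigma((q,p),(q',p'))=\la q,p'\ra-\la p,q'\ra ,
\]
where $\la q,p\ra=\int_\Sigma qp$. For a solution $v$ and a test function
$f$, Green's formula reads
\begin{equation}\label{green}
\int_Mvf=\sigma(\rho v,\rho Ef).
\end{equation}
We call $\cO\subset\Sigma$ \emph{bounded} if it is open and relatively
compact. The data supported in an open set $\cO$ form the space
$\Gamma(\cO)$. The domain of dependence $D(\cO)$ is a globally hyperbolic
spacetime with Cauchy surface $\cO$. For bounded $\cO$, the completion of
$\Gamma(\cO)$ in the norm $\|\cdot\|_r$ of $H^r\oplus H^{r-1}$ is denoted
by $\E^r(\cO)$, see Appendix \ref{appA}.

The Weyl algebra $\A$ is generated by unitaries $W(F)$, $F\in\Gamma$, with
$W(F)W(G)=e^{-i\sigma(F,G)/2}W(F+G)$. Those with $F\in\Gamma(\cO)$
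generate $\A(\cO)$. A state $\omega$ has a GNS triple
$(\cH,\pi_\omega,\Omega)$, and we put
$\cR_\omega(\cO)=\pi_\omega(\A(\cO))''$. Two states are \emph{locally
quasiequivalent} if their GNS representations are quasiequivalent on
$\A(\cO)$ for every bounded $\cO$.

We say that $\omega$ \emph{has a two-point function} if each function
$t\mapsto\omega(W(tF))$ is $C^2$ and
$\mu(F,F)=-\partial_t^2\omega(W(tF))|_{t=0}$ is continuous on $\Gamma$.
Then $\pi_\omega(W(tF))=e^{it\Phi(F)}$, the vector
\[
u(F)=\Phi(F)\Omega
\]
exists and depends linearly and continuously on $F$, and
\[
\lambda(F,G):=\la u(F),u(G)\ra_\cH=\mu(F,G)+\tfrac i2\sigma(F,G).
\]
In particular $|\sigma(F,G)|^2\le4\mu(F,F)\mu(G,G)$. On complex data $u$
is extended linearly and $\lambda,\mu$ sesquilinearly. Setting
$u(f)=u(\rho Ef)$, we also regard $u$ as an $\cH$-valued distributional
solution of $Pu=0$. The two-point function is
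$\Lambda(f,f')=\la u(\bar f),u(f')\ra_\cH$.

Every two-point function $\Lambda$ belongs to exactly one quasifree state,
namely $\omega_\Lambda(W(F))=e^{-\mu(F,F)/2}$. Its GNS space is the Fock
space over the closed complex span of $u(\Gamma)$, and it is pure if and
only if $u(\Gamma)$ is dense in this span \cite{KW}.

We shall use the ultrastatic spacetime $M_h=(\R\times\Sigma,dt^2-h)$, with
$h$ a complete Riemannian metric and $V=1$. Let $A=(1-\Delta_h)^{1/2}$.
The ground state $\omega_0$ is the pure quasifree state whose map $u$ is
\begin{equation}\label{ground}
k(q,p)=2^{-1/2}\big(A^{-1/2}p-iA^{1/2}q\big)\in L^2(\Sigma),
\qquad \mu_0(F,F)=\tfrac12\|F\|_{1/2}^2 .
\end{equation}

\section{Definition of locally finite states}\label{s3}

Let $N_\pm\subset T^*M\setminus0$ be the two halves of the light cone. On
$M_h$ the solutions $e^{\pm itA}v$ have their wavefront sets in $N_\pm$.
Put
\[
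\cC=\{(x,-\xi;y,\eta):\ (x,\xi),(y,\eta)\in N_+
\text{ lie on one bicharacteristic}\}.
\]
Up to sign conventions this is the set $C^+$ of \cite{JS}.

\begin{dfn}
A quasifree state is a {\bf Hadamard state} if $WF(\Lambda)=\cC$. A state
with two-point function $\Lambda$ is {\bf adiabatic of order $N$} if
$WF^s(\Lambda)\subset\cC$ for all $s<N+3/2$.
\end{dfn}

The second notion is \cite[Def.~3.2]{JS}, except that we do not require
the state to be quasifree. A quasifree state is Hadamard if and only if
$WF(u)\subset N_+$ \cite[Prop.~6.1]{SVW}. The ground state $\omega_0$ is
Hadamard, and two Hadamard two-point functions differ by a smooth function
\cite{Rad}. From now on $\omega_H$ is any Hadamard state, with associated
objects $u_H,\mu_H,\lambda_H,\Lambda_H$.

\begin{lemma}\label{sobolev}
Let $\Lambda$ be a two-point function, $\vartheta=\mu-\mu_H$ and $s\ge0$.
The following are equivalent:
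\begin{enumerate}
\item[(i)] $WF^s(\Lambda)\subset\cC$;
\item[(ii)] $\Lambda-\Lambda_H\in H^s_{loc}(M\times M)$;
\item[(iii)] $\vartheta$ is a Hilbert-Schmidt form on
$\E^{1-s}(\cO)\times\E^1(\cO)$ for every bounded $\cO$.
\end{enumerate}
They imply that $\vartheta$ is Hilbert-Schmidt on
$\E^{1-a}(\cO)\times\E^{1-b}(\cO)$ whenever $a,b\ge0$, $a+b=s$.
\end{lemma}

\begin{proof}
The difference $\Theta=\Lambda-\Lambda_H$ is symmetric, and $\cC$ is
disjoint from its image under exchange of the two variables. This gives
(i)$\Leftrightarrow$(ii), as in \cite[Lemma 3.3]{JS}.

We have
$\la\xi\ra^a\la\eta\ra^b\le\la(\xi,\eta)\ra^s\le C(\la\xi\ra^s+\la\eta\ra^s)$.
So (ii) implies that $\Theta$ is locally a Hilbert-Schmidt form on
$H^{-a}\times H^{-b}$. By symmetry of $\Theta$, the case $(a,b)=(s,0)$
implies (ii). With the operator $L$ of Proposition \ref{cauchy},
\[
\Theta(f,f')=\vartheta(\rho Ef,\rho Ef'),\qquad
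\vartheta(F,G)=\Theta(LF,LG).
\]
By that proposition, $\Theta$ is locally Hilbert-Schmidt on
$H^{-a}\times H^{-b}$ if and only if $\vartheta$ is Hilbert-Schmidt on all
$\E^{1-a}(\cO)\times\E^{1-b}(\cO)$.
\end{proof}

Our criterion uses the Sobolev wavefront set of $u$ instead of that of
$\Lambda$. It is defined in Appendix \ref{appB}.

\begin{dfn}
A state with a two-point function is {\bf locally finite} if
$WF^{1/2}(u)\subset N_+$.
\end{dfn}

Hadamard states are locally finite. To reformulate the condition, call $B$
a \emph{test operator in $D(\cO)$} if it is a pseudodifferential operator
of order $1/2$ whose kernel has compact support in $D(\cO)\times D(\cO)$
and whose microsupport does not meet $N_+$. Then $Bu=u\circ T_B$, where
\[
T_B=\rho EB^t:\ L^2(M)\to\E^{1/2}(\cO)
\]
is bounded by Proposition \ref{cauchy}. Hence $WF^{1/2}(u)\subset N_+$
holds over $D(\cO)$ if and only if, for all test operators in $D(\cO)$,
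\begin{equation}\label{HS}
\|uT_B\|_{HS}^2=\sup\sum_n\lambda(T_Bf_n,T_Bf_n)<\infty .
\end{equation}
The supremum is over finite $L^2$-orthonormal systems of test functions.
This formula proves the following lemma.

\begin{lemma}\label{perturb}
Local finiteness depends only on the two-point function. If $\mu_1-\mu_2$
is a trace class form on every $\E^{1/2}(\cO)$, then $\Lambda_1$ is
locally finite if and only if $\Lambda_2$ is.
\end{lemma}

The next proposition reduces most questions to $M_h$.

\begin{prop}\label{deform}
There is a symplectic isomorphism $\kappa$ from $\Gamma$ onto the phase
space of $M_h$ such that $\kappa$ and $\kappa^{-1}$ map each
$\Gamma(\cO)$, $\cO$ bounded, into a space of the same kind, continuously
for every norm $\|\cdot\|_r$. Transport of states by $\kappa$ preserves
the Hadamard property, local finiteness, and the conditions of Lemma
\ref{sobolev}. Moreover, for bounded $\cO$ and $r\in\R$,
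\begin{equation}\label{hadbound}
|\mu_H(F,G)|\le C\|F\|_r\|G\|_{1-r},\qquad F,G\in\Gamma(\cO).
\end{equation}
\end{prop}

\begin{proof}
We use the deformation argument of \cite{FNW}, see also
\cite[Prop.~2.4]{FV}. It provides a globally hyperbolic spacetime
containing two causally convex neighborhoods of Cauchy surfaces, with
disjoint closures. One is isometric to such a neighborhood in $M$, the
other to one in $M_h$. We interpolate the two potentials and let $\kappa$
be the resulting composition of Cauchy evolutions. Its mapping properties
follow from Proposition \ref{cauchy}.

The solutions $u$ of corresponding states agree on these neighborhoods,
and every inextendible null geodesic meets them. By Proposition
\ref{propagation}, the inclusion $WF^r(u)\subset N_+$ is therefore
preserved for every $r$. Condition (iii) of Lemma \ref{sobolev} is then
preserved as well. Finally, \eqref{hadbound} holds for $\mu_0$ by the
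Cauchy-Schwarz inequality, and it is stable under $\kappa$ and under the
addition of a smooth kernel.
\end{proof}

\section{The algebraic structure of the representations}

\subsection{Primarity and Haag duality}\label{s41}

We first extend \cite[Thms.~4.2, 4.5, 4.12, 4.15]{JS} from $N>3/2$ to
$N>-1/2$. For Hadamard states these properties are due to Verch
\cite{V97}. We write $\cO^c=\Sigma\setminus\overline\cO$.

\begin{thm}\label{primary}
Let $\omega$ be a quasifree state with $WF^1(\Lambda)\subset\cC$, for
instance one that is adiabatic of order $N>-1/2$. Then $\mu$ is equivalent
to $\|\cdot\|_{1/2}^2$ on $\Gamma(\cO)$ for every bounded $\cO$. If $\cO$
is bounded with smooth boundary and $x\in\Sigma$, then
\begin{enumerate}
\item[(i)] $\cR_\omega(\cO)$ is a factor;
\item[(ii)] $\cR_\omega(\cO)'\cap\cR_\omega(\Sigma)=\cR_\omega(\cO^c)$;
\item[(iii)] $\bigcap_{\cO'\ni x}\cR_\omega(\cO')=\mathbb C\mathbf 1$.
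\end{enumerate}
\end{thm}

For any quasifree state let $K(\cO)=\overline{u(\Gamma(\cO))}$, and let
$K^\vee$ denote the complement of $K$ with respect to
$\operatorname{Im}\la\cdot,\cdot\ra$. By Araki's results \cite{Ara,LRT},
(i), (ii) and (iii) are respectively equivalent to
\begin{equation}\label{araki}
K(\cO)\cap K(\cO)^\vee=0,\qquad
K(\cO)^\vee\cap K(\Sigma)=K(\cO^c),\qquad
\bigcap_{\cO'\ni x}K(\cO')=0 .
\end{equation}

\begin{proof}
Lemma \ref{sobolev} with $a=b=1/2$ and \eqref{hadbound} give
$\mu(F,F)\le C\|F\|_{1/2}^2$ on each $\Gamma(\cO)$. For real
$\zeta\in C_0^\infty(\Sigma)$ and arbitrary $F,G\in\Gamma$ it follows that
\[
|\sigma(\zeta F,G)|=|\sigma(F,\zeta G)|
\le2\mu(F,F)^{1/2}\mu(\zeta G,\zeta G)^{1/2}
\le C\mu(F,F)^{1/2}\|G\|_{1/2}.
\]
By duality, $\|\zeta F\|_{1/2}\le C\mu(F,F)^{1/2}$. This proves the
equivalence of norms, so $u$ extends to an isomorphism
$\E^{1/2}(\cO)\to K(\cO)$.

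If $u(F_n)\to z\in K(\Sigma)$, the same estimate shows that $F_n$
converges in $H^{1/2}_{loc}\oplus H^{-1/2}_{loc}$ to some $F_z$. We have
$2\operatorname{Im}\la z,u(G)\ra=\sigma(F_z,G)$, so $z\in K(\cO)^\vee$
means that $F_z$ vanishes on $\cO$. If $z\in K(\cO)$, then $F_z$ is
supported in $\overline\cO$ and $z=u(F_z)$. No nonzero element of
$H^{-1/2}$ is supported in a smooth hypersurface, or at a point. This
gives the first and third relations in \eqref{araki}.

For the second, let $z=\lim u(F_n)\in K(\cO)^\vee$ and take $\zeta=1$ near
$\overline\cO$. Then
\[
z=u(\zeta F_z)+\lim u((1-\zeta)F_n),
\]
and the last term lies in $K(\cO^c)$. The datum $\zeta F_z$ has compact
support in $\Sigma\setminus\cO$. Since the boundary is smooth, local
translation and mollification approximate it in $\|\cdot\|_{1/2}$ by
elements of $\Gamma(\cO^c)$ supported in a fixed compact set. Hence
$z\in K(\cO^c)$. The opposite inclusion is clear.
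\end{proof}

\subsection{Local quasiequivalence and local definiteness}\label{s42}

We call $\omega$ \emph{locally definite} if, for every $x\in\Sigma$, the
norm of $(\omega-\omega_H)|_{\A(\cO)}$ tends to $0$ as $\cO$ runs through
a neighborhood base of $x$. We can now state the main result.

\begin{thm}\label{main}
For a two-point function $\Lambda$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda$ is locally finite, that is, $WF^{1/2}(u)\subset N_+$;
\item[(b)] every state with two-point function $\Lambda$ is locally
quasiequivalent to $\omega_H$;
\item[(c)] the quasifree state $\omega_\Lambda$ is locally quasiequivalent
to $\omega_H$;
\item[(d)] $\omega_\Lambda$ is locally definite.
\end{enumerate}
If they hold, every state with two-point function $\Lambda$ is locally
definite.
\end{thm}

In particular, a state with a Hadamard two-point function need not be
quasifree in order to be locally quasiequivalent to $\omega_H$. Nothing is
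assumed about its higher $n$-point functions, not even their existence.

The proof needs two lemmas. Let $\hat\Sigma$ be a closed Riemannian
manifold. We write $\hat\Gamma$, $\hat\A$ and $\hat\pi$ for the phase
space, the Weyl algebra and the ground state representation of
$\R\times\hat\Sigma$. Until the end of the proof of Lemma \ref{extension},
the symbols $A,k,\mu_0,\lambda_0$ refer to $\hat\Sigma$. Let $(\varphi_j)$
be a real orthonormal eigenbasis of $A$, and put
\[
\alpha(\varphi)=2^{-1/2}\big(-iA^{-1/2}\varphi,\ A^{1/2}\varphi\big),
\qquad \alpha_j=\alpha(\varphi_j).
\]
Then $k\alpha(\varphi)=0$, the $\alpha_j$ are $\mu_0$-orthogonal with
$\mu_0(\alpha_j,\alpha_j)=1/2$, and $a_j=\Phi(\alpha_j)$ is the
annihilation operator of the $j$-th mode. The first lemma is classical
\cite{Cha,DDR}; we include a short proof.

\begin{lemma}\label{fock}
A state $\omega'$ on $\hat\A$ that has a two-point function with
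$\sum_j\lambda'(\alpha_j,\alpha_j)<\infty$ is normal with respect to
$\hat\pi$.
\end{lemma}

\begin{proof}
Choose $1\le\epsilon_j\to\infty$ with
$c=\sum\epsilon_j\lambda'(\alpha_j,\alpha_j)<\infty$. The operator
$H=\sum\epsilon_ja_j^*a_j$ on Fock space has compact resolvent. By the
Stone-von Neumann theorem, the restriction of $\omega'$ to the first $n$
modes is given by a density matrix. Its tensor product with the vacuum of
the other modes is a density matrix $\varrho_n$ on Fock space with
$\operatorname{Tr}\varrho_nH\le c$.

The spectral projection $\Pi$ of $H$ for $[0,R]$ has finite rank, and
$\|\varrho_n-\Pi\varrho_n\Pi\|_1\le2(c/R)^{1/2}$. So a subsequence of
$(\varrho_n)$ converges in trace norm. The limit agrees with $\omega'$ on
$W(F)$ whenever $F$ involves finitely many modes. Such $F$ are dense in
$\hat\Gamma$. Both states are continuous in $F$; for $\omega'$ this
follows from $\|(\pi_{\omega'}(W(F))-1)\Omega'\|^2\le\mu'(F,F)$. Hence
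they coincide.
\end{proof}

Now let $M=M_h$ and let $\cO$ be bounded. Choose bounded sets with
$\overline\cO\subset\cO_1$ and $\overline{\cO_1}\subset\cO_2$, and a
closed manifold $\hat\Sigma$ that contains $\cO_2$ isometrically. One
obtains $\hat\Sigma$ by doubling a compact domain with smooth boundary; if
$\Sigma$ is compact, take $\hat\Sigma=\Sigma$. Then $\A(\cO_2)$ is a
subalgebra of both $\A$ and $\hat\A$. Fix a real
$\zeta\in C_0^\infty(\cO_2)$ with $\zeta=1$ on $\cO_1$.

\begin{lemma}\label{extension}
If $\omega$ is locally finite, then $\omega|_{\A(\cO)}$ extends to a state
$\omega'$ on $\hat\A$ which is normal with respect to $\hat\pi$.
\end{lemma}

\begin{proof}
\emph{Step 1: cutoffs.} Let $\beta:\hat\Sigma\to[0,\pi/2]$ be smooth,
equal to $0$ near $\overline\cO$ and to $\pi/2$ outside a compact subset
of $\cO_1$. Put $\chi=\cos\beta$ and $\psi=\sin\beta$. Choose real
functions $\theta\in C_0^\infty(\cO_1)$ with $\theta=1$ near $\supp\chi$,
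and $\eta\in C^\infty(\hat\Sigma)$ with $\eta=0$ on $\cO$ and $\eta=1$
near $\supp\beta$. For a real function $b$ define
\[
b^\sharp(q,p)=\big(A^{-1/2}bA^{1/2}q,\ A^{1/2}bA^{-1/2}p\big).
\]
Then $b^\sharp\alpha(\varphi)=\alpha(b\varphi)$, and $\chi^2+\psi^2=1$
gives
\begin{equation}\label{split}
\sigma(\chi^\sharp F,\chi^\sharp G)+\sigma(\psi^\sharp F,\psi^\sharp G)
=\sigma(F,G).
\end{equation}
These operators are not local, so we replace them by
\[
X=1-\eta^2+\eta\,\theta\,\chi^\sharp\,\eta,\qquad Y=\psi^\sharp\eta .
\]
Since $A^{\pm1/2}$ are pseudodifferential, we have, modulo smoothing
operators, $\theta\chi^\sharp\equiv\chi^\sharp$,
$\eta(1-\chi)^\sharp\eta\equiv(1-\chi)^\sharp$ and
$\psi^\sharp\eta\equiv\psi^\sharp$. Thus $X-\chi^\sharp$ and
$Y-\psi^\sharp$ are smoothing. The following properties hold exactly:
\begin{itemize}
\item $X$ maps $\hat\Gamma$ into $\Gamma(\cO_1)$;
\item $XF=F$ and $YF=0$ for $F\in\Gamma(\cO)$;
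\item $XG=G$ on $\cO$ for every $G\in\hat\Gamma$.
\end{itemize}

\emph{Step 2: the extension.} By \eqref{split}, the antisymmetric form
\[
\tau(F,G)=\sigma(F,G)-\sigma(XF,XG)-\sigma(YF,YG)
\]
has a smooth kernel. Hence $\tau(F,G)=\mu_0(F,ZG)$ with a skew-adjoint
trace class operator $Z$ on the real Hilbert space
$(\E^{1/2}(\hat\Sigma),\mu_0)$. For $F\in\Gamma(\cO)$ the listed
properties give $\tau(F,\cdot)=0$, so $ZF=0$. Put
\[
\nu(F,G)=\tfrac12\mu_0(F,|Z|G).
\]
This form is trace class and vanishes on $\Gamma(\cO)$. It satisfies
$|\tau(F,G)|^2\le4\nu(F,F)\nu(G,G)$, that is, $\nu+\frac i2\tau\ge0$.
Define
\[
\omega'(W(F))=\omega(W(XF))\,
\exp\big(-\tfrac12\mu_0(YF,YF)-\tfrac12\nu(F,F)\big).
\]
This is a state if all matrices
$\omega'(W(F_j-F_i))e^{i\sigma(F_i,F_j)/2}$ are positive. Up to
conjugation by a positive diagonal matrix, such a matrix is the entrywise
product of
\[
\omega\big(W(XF_i)^*W(XF_j)\big)\quad\text{and}\quad
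\exp\big(\lambda_0(YF_i,YF_j)+(\nu+\tfrac i2\tau)(F_i,F_j)\big).
\]
Both are positive, the second by Schur's product theorem, and hence so is
their entrywise product. Thus $\omega'$ is a state. It agrees with
$\omega$ on $\A(\cO)$ and has the two-point function
\begin{equation}\label{lprime}
\lambda'(F,F)=\|u(XF)\|^2+\|kYF\|^2+(\nu+\tfrac i2\tau)(F,F).
\end{equation}

\emph{Step 3: the particle number.} By Lemma \ref{fock} it remains to sum
\eqref{lprime} over $F=\alpha_j$. The third term is summable because $Z$
is trace class. The second decreases rapidly in $j$, because
$k\psi^\sharp\alpha_j=k\alpha(\psi\varphi_j)=0$ and $Y-\psi^\sharp$ is
smoothing.

For the first term let $v(F)=u(\zeta F)$, $F\in\hat\Gamma$. This is an
$\cH$-valued solution on $\R\times\hat\Sigma$, and by finite propagation
speed it agrees with $u$ near $\{0\}\times\cO_1$. In terms of its Cauchy
data $(v_0,v_1)$,
\[
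v=e^{itA}v^++e^{-itA}v^-,\qquad v^\pm=\tfrac12(v_0\mp iA^{-1}v_1).
\]
The two summands have wavefront sets in $N_+$ and $N_-$ respectively.
Since $WF^{1/2}(u)\subset N_+$, the $H^{1/2}$-wavefront set of
$e^{-itA}v^-=v-e^{itA}v^+$ over $\{0\}\times\cO_1$ lies in
$N_+\cap N_-=\emptyset$. Proposition \ref{propagation}(ii) gives
$v^-\in H^{1/2}_{loc}(\cO_1;\cH)$. By pseudolocality,
\[
\chi A^{1/2}v^-\in L^2(\hat\Sigma;\cH).
\]
Now $v(q,p)=v_0(p)-v_1(q)$ by \eqref{green}, so
$v(\alpha(\varphi))=\sqrt2\,(A^{1/2}v^-)(\varphi)$. Therefore
\[
u(X\alpha_j)=v(X\alpha_j)
=\sqrt2\,(\chi A^{1/2}v^-)(\varphi_j)+v\big((X-\chi^\sharp)\alpha_j\big).
\]
The first sequence on the right is square summable and the second
decreases rapidly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). By Proposition \ref{deform} we may take $M=M_h$.
After enlarging $\cO$ we may assume that its boundary is smooth. Let
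$\omega$ have two-point function $\Lambda$, and let $\omega'$ be as in
Lemma \ref{extension}. For $G\in\Gamma$, the vector
$\pi_\omega(W(G))\Omega$ induces on $\A(\cO)$ the state
$\omega'(W(\zeta G)^*\,\cdot\,W(\zeta G))$, which is $\hat\pi$-normal.
These vectors are total, and the vectors inducing $\hat\pi$-normal
functionals on $\A(\cO)$ form a closed linear subspace. Hence
$\pi_\omega|_{\A(\cO)}$ is quasiequivalent to a subrepresentation of
$\hat\pi|_{\A(\cO)}$. The latter is a factor representation by Theorem
\ref{primary}, so the two are quasiequivalent. The same argument applies
to $\omega_H$, which proves (b).

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d), and the last assertion. Let $\omega$ be any state
that is locally quasiequivalent to $\omega_H$, and let $\cO_n$, $n\ge1$,
be a decreasing base of bounded neighborhoods of $x$. The functional
$\omega-\omega_H$ extends normally to $\cR_{\omega_H}(\cO_1)$ and vanishes
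on $\mathbf 1$. Suppose there are contractions
$B_n\in\cR_{\omega_H}(\cO_n)$ with
$|(\omega-\omega_H)(B_n)|\ge\epsilon>0$. A weak-$*$ cluster point of
$(B_n)$ satisfies the same inequality. But it is a scalar by Theorem
\ref{primary}(iii), a contradiction.

(d)$\Rightarrow$(a). Each $x\in\Sigma$ has a bounded neighborhood $\cO$
with $\|(\omega_\Lambda-\omega_H)|_{\A(\cO)}\|<2$. The restrictions of the
two states to $\A(\cO)$ are then not disjoint. Matsui \& Yamagami
\cite{MY} proved that two quasifree states of a Weyl algebra are either
disjoint or quasiequivalent, so here they are quasiequivalent.

The theorem of Araki \& Yamagami \cite{AY} now gives two facts. First,
$\mu$ and $\mu_H$ are equivalent on $\Gamma(\cO)$. Second,
$S^{1/2}-S_H^{1/2}$ is Hilbert-Schmidt, where the positive operators
$S,S_H$ on the complexification of $(\E^{1/2}(\cO),\mu_H)$ are defined by
\[
\lambda(F,G)=2\mu_H(F,SG),\qquad \lambda_H(F,G)=2\mu_H(F,S_HG).
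\]
For a test operator $B$ in $D(\cO)$ we have
$\|u_HT_B\|_{HS}^2=2\|S_H^{1/2}T_B\|_{HS}^2$, which is finite because
$\omega_H$ is Hadamard. As $T_B$ is bounded,
$\|uT_B\|_{HS}^2=2\|S^{1/2}T_B\|_{HS}^2$ is finite too. Thus
$WF^{1/2}(u)\subset N_+$ holds over a neighborhood of $\Sigma$, and by
Proposition \ref{propagation} it holds everywhere.
\end{proof}

\subsection{Adiabatic states}\label{s43}

The following theorem improves \cite[Thm.~4.7, Cor.~4.13]{JS}. For $d=3$
the bound in (i) is $N>1$.

\begin{thm}\label{orders}
(i) Every adiabatic state of order $N>(d-1)/2$, quasifree or not, is
locally quasiequivalent to $\omega_H$ and locally definite.

(ii) Let $\Sigma$ be compact and let $\omega$, $\omega_H$ be pure and
quasifree. If $WF^1(\Lambda)\subset\cC$, in particular if $\omega$ is
adiabatic of order $N>-1/2$, then $\pi_\omega$ and $\pi_{\omega_H}$ are
unitarily equivalent.
\end{thm}

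\begin{proof}
(i) Choose $s$ with $1+d/2<s<N+3/2$. By Lemma \ref{sobolev} with
$a=s-1/2$ and $b=1/2$, the form $\vartheta=\mu-\mu_H$ is Hilbert-Schmidt
on $\E^{3/2-s}(\cO)\times\E^{1/2}(\cO)$. The inclusion
$\E^{1/2}(\cO)\to\E^{3/2-s}(\cO)$ is Hilbert-Schmidt because $s-1>d/2$.
So $\vartheta$ is trace class on $\E^{1/2}(\cO)$. Now apply Lemma
\ref{perturb} and Theorem \ref{main}.

(ii) By Shale's theorem \cite{Sha}, two pure quasifree states are
unitarily equivalent if and only if their forms $\mu$ define equivalent
norms and differ by a Hilbert-Schmidt form. The first condition holds by
Theorem \ref{primary}, and the second by Lemma \ref{sobolev} with
$a=b=1/2$.
\end{proof}

\section{Construction of states of critical order}\label{s5}

\begin{thm}\label{sharp}
The following hold on every spacetime as in Section \ref{s2}.
\begin{enumerate}
\item[(i)] There is a quasifree state with
$WF^{1+d/2}(\Lambda)\subset\cC$, hence adiabatic of order $(d-1)/2$, which
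is neither locally quasiequivalent to $\omega_H$ nor locally definite.
\item[(ii)] If $\Sigma$ is not compact, the state in (i) can be chosen
pure.
\item[(iii)] If $\Sigma$ is compact, there is a pure quasifree adiabatic
state of order $-1/2$ which is not quasiequivalent to $\omega_H$.
\item[(iv)] For each bounded $\cO$ with smooth nonempty boundary there is
a quasifree adiabatic state of order $-1/2$ for which both (i) and (ii) of
Theorem \ref{primary} fail.
\end{enumerate}
\end{thm}

\begin{proof}
For (i)--(iii) we may take $M=M_h$ and $\omega_H=\omega_0$, by Proposition
\ref{deform} and Theorem \ref{main}.

(i) Let $\zeta\ne0$ be a real test function supported in the interior of a
coordinate cube $[-\pi,\pi]^d$. For $m\in\mathbb Z^d$ with $|m|\ge2$ put
$c_m=|m|^{1-d}/\log|m|$. Let $(f_j)$ enumerate the functions
$c_m^{1/2}\zeta\cos(m\cdot x)$ and $c_m^{1/2}\zeta\sin(m\cdot x)$. For
$F=(q,p)$ define
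\[
\nu(F,F)=\sum_j\la f_j,q\ra^2
=\sum_mc_m|\la\zeta e^{im\cdot x},q\ra|^2,\qquad \mu=\mu_0+\nu .
\]
Since $\nu\ge0$, this defines a quasifree state. For each $r$, the map
$q\mapsto(|m|^r\la\zeta e^{im\cdot x},q\ra)_m$ is bounded from $H^r$ to
$\ell^2$. So the squared Hilbert-Schmidt norm of $\nu$ on
$\E^{1-s}\times\E^1$ is at most $C\sum c_m^2|m|^{2s-4}$. For $s=1+d/2$
this is $C\sum|m|^{-d}(\log|m|)^{-2}<\infty$, and Lemma \ref{sobolev}
gives $WF^{1+d/2}(\Lambda)\subset\cC$.

Suppose the state were locally finite. The $\ell^2$-valued solution
$w(F)=(\la f_j,q\ra)_j$ satisfies $\|w(F)\|\le\|u(F)\|$ for complex $F$,
so $WF^{1/2}(w)\subset N_+$ by \eqref{HS}. Its components are real, so
$WF^{1/2}(w)$ is invariant under $\xi\mapsto-\xi$ and hence empty. Its
Cauchy data are $(0,-f_j)_j$, so Proposition \ref{propagation}(ii) gives
$\sum\|f_j\|^2_{H^{-1/2}}<\infty$. However,
$\|\zeta e^{im\cdot x}\|^2_{H^{-1/2}}\ge c/|m|$ with $c>0$, and
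$\sum c_m/|m|=\infty$. This contradiction and Theorem \ref{main} prove
(i).

For (ii) and (iii) we use a shear. Let
$R:\operatorname{dom}A^{1/2}\to(\operatorname{dom}A^{1/2})^*$ be real,
symmetric and bounded. Then $T(q,p)=(q,p+Rq)$ is a bounded invertible
symplectic map of the $\mu_0$-completion of $\Gamma$. So $kT\Gamma$ is
dense in $L^2(\Sigma)$, and $\mu=\mu_0(T\cdot,T\cdot)$ defines a pure
quasifree state with
\begin{equation}\label{shear}
(\mu-\mu_0)(F,F)=\la p,A^{-1}Rq\ra+\tfrac12\la Rq,A^{-1}Rq\ra .
\end{equation}

(ii) We purify the state of (i) with modes that escape to infinity. Let
$(\Sigma_j)$ be an exhaustion of $\Sigma$ by compact domains. Choose
inductively real $g_j\in C_0^\infty(\Sigma\setminus\Sigma_j)$ with
\[
\la g_i,A^{-1}g_j\ra=2\delta_{ij},\qquad
\|A^{-1}g_j\|_{C^j(\Sigma_j)}\,\|f_j\|_{C^j}\le2^{-j}.
\]
To see that this is possible, fix a small closed ball disjoint from
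$\Sigma_j$. The test functions $g$ in this ball with
$\la g_i,A^{-1}g\ra=0$ for $i<j$ form an infinite dimensional space. The
kernel of $A^{-1}$ is smooth off the diagonal, so
$g\mapsto A^{-1}g\in C^j(\Sigma_j)$ is compact for the norm
$\|A^{-1/2}g\|$. It is therefore not bounded below.

Put $Qq=\sum_j\la f_j,q\ra g_j$. Then
$\|A^{-1/2}Qq\|^2=2\nu(F,F)\le C\|A^{1/2}q\|^2$, so we may take $R=Q+Q^t$.
The right side of \eqref{shear} becomes
\[
\nu(F,F)+\la p+Q^tq,A^{-1}Qq\ra+\la p,A^{-1}Q^tq\ra
+\tfrac12\la Q^tq,A^{-1}Q^tq\ra .
\]
The kernel $\sum_j(A^{-1}g_j)\otimes f_j$ of $A^{-1}Q$ converges in
$C^\infty(\Sigma\times\Sigma)$. For $q$ supported in a fixed compact set,
$Q^tq=\sum_j\la g_j,q\ra f_j$ is a finite sum. So all terms except $\nu$
have smooth kernels. By Lemmas \ref{sobolev} and \ref{perturb} and Theorem
\ref{main}, this pure state has the properties stated in (i).

(iii) Take $R=A^{1-d/2}$. Then \eqref{shear} equals
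$\la p,A^{-d/2}q\ra+\frac12\la q,A^{1-d}q\ra$. On $\E^{1-s}\times\E^1$ the
entries of this form correspond to multiples of $A^{s-1-d/2}$ and
$A^{s-1-d}$ on $L^2$. By Weyl's law they are Hilbert-Schmidt for $s<1$, so
the state is adiabatic of order $-1/2$. On $\E^{1/2}\times\E^{1/2}$ the
off-diagonal entries correspond to multiples of $A^{-d/2}$, which is not
Hilbert-Schmidt. By Shale's theorem the state is not unitarily equivalent
to $\omega_0$. Both being pure, they are not quasiequivalent.

(iv) We return to the given spacetime. Near a boundary point choose
coordinates $(y,x')$ in which $\cO=\{y>0\}$ and the volume element is
$dy\,dx'$. Let $\phi(x')$ be a real test function in the chart with
$\int\phi^2=1$; for $d=1$ take $\phi=1$. Choose real functions
$b\in C_0^\infty((\frac32,2))$ with $\int b=1$, and
$c\in C_0^\infty((-\frac32,\frac32))$ even with $c=1$ on $[-1,1]$. For
$n\ge n_0$, with $n_0$ large, put
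\[
p_n=2^nb(2^ny)\phi,\qquad \check p_n=2^nb(-2^ny)\phi,\qquad
q_n=c(2^ny)\phi .
\]
Let $\tilde q_n$ be the smooth function equal to $q_n$ for $y\le0$ and to
$q_{n_0}$ for $y\ge0$. The pairings $\la q_n,p_l\ra=\la q_n,\check p_l\ra$
are $1$ for $l>n$ and $0$ otherwise. Let $(e_i,e_i',\gamma_i)$ run through
the triples
\[
(q_n,\ p_{n+1}-p_n,\ n^2)\quad\text{and}\quad
(\tilde q_{n+1}-\tilde q_n,\ p_{n+1}-\check p_{n+1},\ n^{-2}),
\qquad n\ge n_0 .
\]
It follows that $\la e_i,e_j'\ra=\delta_{ij}$. Each $e_i'$ has integral
zero in $y$. Scaling and interpolation therefore give
\begin{equation}\label{scaling}
\|e_i\|_{H^r}+\|e_i'\|_{H^{r-1}}\le C\,2^{n(r-1/2)},\qquad0\le r\le1,
\end{equation}
where $n$ is the index of the triple. Define
\[
T(q,p)=\Big(q+\sum_i(\gamma_i-1)\la e_i',q\ra e_i,\ \
p+\sum_i(\gamma_i^{-1}-1)\la e_i,p\ra e_i'\Big).
\]
For $0\le r'<r\le1$, the terms of index $n$ have norm at most
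$Cn^22^{-n(r-r')}$ as maps $\E^r\to\E^{r'}$. So $T-1$ is trace class
between these spaces. In particular $T$ maps $\Gamma$ into compactly
supported data of class $\E^{1/2}$. It preserves $\sigma$ by
biorthogonality, so $\mu=\mu_H(T\cdot,T\cdot)$ defines a quasifree state.

For $0\le s<1$ put $r=(1-s)/2$. The maps $T-1:\E^{1-s}\to\E^r$ and
$T-1:\E^1\to\E^{1-r}$ are trace class, and $\mu_H$ is locally bounded on
$\E^r\times\E^{1-r}$ by \eqref{hadbound}. Hence $\mu-\mu_H$ is locally
Hilbert-Schmidt on $\E^{1-s}\times\E^1$, and the state is adiabatic of
order $-1/2$.

The map $T$ multiplies both $(0,p_{n+1}-p_n)$ and
$(\tilde q_{n+1}-\tilde q_n,0)$ by $n^{-2}$. By \eqref{scaling} with
$r=1/2$, the limits
\[
z=\lim u(0,p_n)\in K(\cO),\qquad z'=\lim u(\tilde q_n,0)
\]
exist. The support of $p_n$ eventually leaves each compact subset of
$\cO$, and that of $\tilde q_n$ leaves each compact subset of $\cO^c$.
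Thus $z\in K(\cO)^\vee$ and $z'\in K(\cO^c)^\vee$. Finally,
$2\operatorname{Im}\la z',z\ra=\lim\la\tilde q_n,p_n\ra=1$. So $z\ne0$ and
$z\notin K(\cO^c)$, and the first two relations in \eqref{araki} fail.
\end{proof}

\begin{remark}
Theorem \ref{orders}(ii) does need $\omega$ to be quasifree. On $M_h$ with
$\Sigma$ compact, put the $j$-th mode ($j\ge1$) into the vector
$(1-j^{-1})^{1/2}|0\ra+j^{-1/2}|3\ra$. On this mode $\mu=(1+6/j)\mu_0$,
and different modes are uncorrelated. The product state therefore extends
by continuity to a pure state on $\A$. By Weyl's law and Lemma
\ref{sobolev} it is adiabatic of order $(d-1)/2$. Two such product
representations are equivalent if and only if the defining unit vectors
satisfy $\sum_j(1-|\la\psi_j,\psi_j'\ra|)<\infty$ \cite{KMW}. Since
$\sum1/j=\infty$, this state is not equivalent to $\omega_0$.
\end{remark}

\section{Physical interpretation}\label{s6}

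The sum $\sum_j\|u(X\alpha_j)\|^2$ in the proof of Lemma \ref{extension}
is a localized particle number. Although the notion of a particle depends
on choices, the local finiteness of this number does not. Theorem
\ref{main} says that a quasifree state is in the local quasiequivalence
class of the Hadamard states exactly when it has finitely many particles
in each bounded region. For other states we have proved sufficiency only.
By the equivalence with (b), no weaker condition on the two-point function
would do.

The two critical orders can be understood heuristically as follows, for
$d=3$. Order $N$ allows deviations of size $|\xi|^{-N-2}$ from the vacuum
covariance at momentum $\xi$. In a mixed state the deviation can be an
occupation number, and this is summable for $N>1$. In a pure quasifree
state on a compact surface it is a Bogoljubov coefficient. The occupation
number is then its square, which is summable for $N>-1/2$. On a
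non-compact surface the partners of the particles can be arbitrarily far
away, so a pure state can look locally like a mixed one.

Theorem \ref{sharp} shows that our orders for quasiequivalence, local
definiteness, primarity and Haag duality are optimal. We do not claim
optimality for the auxiliary statement (iii) of Theorem \ref{primary}.

\appendix
\section{Sobolev spaces and the Cauchy problem}\label{appA}

Fix a complete metric $h$ on $\Sigma$, let $A=(1-\Delta_h)^{1/2}$, and put
\[
\|(q,p)\|_r^2=\|A^rq\|^2+\|A^{r-1}p\|^2 .
\]
On data supported in a fixed compact set this norm is equivalent to that
of $H^r\oplus H^{r-1}$ in charts \cite[App.~A]{JS}. The norms
$\|\cdot\|_r$ and $\|\cdot\|_{1-r}$ are locally dual under $\sigma$. For
bounded $\cO$, the inclusion $\E^r(\cO)\to\E^{r'}(\cO)$ is Hilbert-Schmidt
if $r-r'>d/2$. A form is called Hilbert-Schmidt or trace class if its
representing operator is. Forms with smooth kernel are trace class on all
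these spaces.

We use the well-posedness of the Cauchy problem in the following form
\cite{BW}. For every real $r$, the solution $v_F$ with data $F$ depends
continuously on $F\in\E^r(\cO)$ as an element of $H^r_{loc}(M)$, and it is
supported in the causal future and past of $\supp F$.

\begin{prop}\label{cauchy}
For every real $r$, the map $\rho E$ is continuous from $H^{-r}_{comp}(M)$
to compactly supported data of class $\E^{1-r}$. It has a right inverse
$L$, independent of $r$, which is continuous from each $\E^{1-r}(\cO)$ to
$H^{-r}_{comp}(M)$. Cauchy evolution between two Cauchy surfaces is
continuous on compactly supported data of class $\E^r$.
\end{prop}

\begin{proof}
The first statement follows from well-posedness by duality, using
\eqref{green}. Let $\theta$ be smooth, equal to $0$ in the past of one
Cauchy surface and to $1$ in the future of a later one. Then
$LF=P(\theta v_F)=[P,\theta]v_F$ has compact support and satisfies
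$ELF=v_F$. Since $[P,\theta]$ has order one, $L$ has the stated
continuity. The evolution to a second surface, with restriction map
$\rho'$, is $\rho'EL$.
\end{proof}

\section{Microlocal analysis of Hilbert space valued distributions}
\label{appB}

Let $u:C_0^\infty(M)\to\cH$ be linear and continuous, with components
$u_j$ in an orthonormal basis of the separable closure of its range. We
write $u\in H^r_{loc}(M;\cH)$ if $\sum_j\|\chi u_j\|_{H^r}^2<\infty$ for
all $\chi\in C_0^\infty(M)$. Equivalently, $u$ is a Hilbert-Schmidt map on
the $H^{-r}$-distributions supported in any fixed compact set. By
continuity and Sobolev embedding, $u$ is of class $H^{-l}$ on each compact
set for some $l$.

A point of $T^*M\setminus0$ is not in $WF^r(u)$ if $Bu\in L^2(M;\cH)$ for
some pseudodifferential operator $B$ of order $r$ that has compactly
supported kernel and is elliptic at the point. By microlocal elliptic
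regularity, $Bu\in L^2$ then holds for every compactly supported $B$ of
order $r$ whose microsupport is disjoint from $WF^r(u)$. The closure of
$\bigcup_rWF^r(u)$ is $WF(u)$.

\begin{prop}\label{propagation}
Let $Pu=0$ and $r\in\R$.
\begin{enumerate}
\item[(i)] $WF^r(u)$ is contained in $N_+\cup N_-$ and is invariant under
the bicharacteristic flow.
\item[(ii)] If $WF^r(u)$ has no point over an open set $\cO\subset\Sigma$,
then $\rho u\in H^r_{loc}(\cO;\cH)\oplus H^{r-1}_{loc}(\cO;\cH)$.
\end{enumerate}
\end{prop}

\begin{proof}
For scalar solutions (i) is \cite[Thm.~6.1.1$'$]{DH}. Both this theorem
and elliptic regularity hold in the form of estimates
\[
\|Bv\|_{L^2}^2\le C\sum_{i=1}^n\|B_iv\|_{L^2}^2+C\|\chi v\|_{H^{-l}}^2,
\]
with $l$ arbitrarily large and operators $B_i$ microlocalized where the
regularity is assumed \cite[App.~E]{DZ}. Apply these to $v=u_j$ and sum
over $j$.

For (ii), part (i) gives $u\in H^r_{loc}(D(\cO);\cH)$. Apply Proposition
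\ref{cauchy} to the spacetime $D(\cO)$. It shows that $F\mapsto u(LF)$ is
Hilbert-Schmidt on $\E^{1-r}(\cO')$ for every bounded $\cO'$ with
$\overline{\cO'}\subset\cO$. By \eqref{green} this is the assertion.
\end{proof}

\end{document}
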